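\documentclass{siamltex}
\usepackage{amsmath,amssymb}

\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fb}{\mathfrak{b}}

\title{Sharp Rates for Anomalous Shock Displacements in a Perturbed Scalar Conservation Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the large deviation rate for a viscous shock to be displaced by $x_0$ in time $T$ by a weak random force acting on a window of size $L$. Garnier, Papanicolaou and Yang found its order of magnitude in several regimes, for vanishing correlation length, and left open the case where $x_0$ and $T$ are both large. We prove that the rate is comparable to $x_0^2/(T\min\{L,1+|x_0|+T\})$ for all $x_0$ and $T$, for every window containing the initial and final shock positions, and uniformly for bounded correlation lengths. The flux need not be convex. We also find the exact constant when the displacement is much faster or much slower than the characteristics. In the intermediate regime $x_0\propto T$ we compute the limiting rate explicitly for Burgers' equation with a wide window. It has a corner at a critical speed and is exactly affine at high speeds.
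\end{abstract}

\section{Introduction}

A viscous shock absorbs the disturbances that reach it, and the only lasting trace they leave is a shift of its position. Under weak random forcing a shift of prescribed size is a rare event. The exponential decay rate of its probability is the least energy of a force that produces the shift. The aim of this paper is to determine this rate over the whole range of displacements and times.

Large deviation principles for randomly forced conservation laws were proved in \cite{CW,Mar}. The displacement problem was posed by Garnier, Papanicolaou and Yang \cite{GPY}. They match the support of the noise to the event and send its correlation length to zero. They then show that for short times the rate has order $x_0^2/T$ for small displacements $x_0$ and order $|x_0|/T$ for large ones, with corresponding bounds at fixed $T$. Their upper and lower constants differ, and they leave open the case where $|x_0|$ and $T$ are both large. We know of no later improvement of these bounds. Related work includes a numerical study of rare shock motion in an engine model \cite{PWY}, the construction of stationary shocks for the stochastic Burgers equation \cite{DR}, the cost of boundary control of a linearized shock \cite{Lah}, and the structure of optimally controlled balance laws \cite{BN}.

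We settle the open case, remove the limit in the correlation length, and obtain exact constants. The lower bound in \cite{GPY} rests on conservation of mass. Ours come from slicing the energy of the force into levels and estimating each level separately. For a general flux we do this with Kruzhkov's $L^1$ contraction \cite{Kru}. For Burgers' equation we use the Lax--Oleinik formula with forcing, as in \cite{EKMS}, and the resulting bound is attained. The optimal force is constant along characteristics, as in the inviscid instanton equations of \cite{GM,BFKL}.

Section \ref{sec:form} describes the model and its rate function. Section \ref{sec:gen} contains the results for a general flux, Theorems \ref{thm:order} and \ref{thm:sharp}. Section \ref{sec:bur} treats displacements proportional to time for Burgers' equation, in Theorem \ref{thm:bur}. Section \ref{sec:concl} lists what remains open, and the appendices contain the technical proofs.

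\section{The perturbed conservation law and its rate function}
\label{sec:form}

Let $F\in C^\infty(\RR)$, $D>0$ and $u_->u_+$, and set
\[
a=u_--u_+,\qquad \gamma=\frac{F(u_-)-F(u_+)}{a},\qquad c_\pm=F'(u_\pm)-\gamma .
\]
We assume the Oleinik and Lax conditions
\[
F(u)-F(u_-)<\gamma(u-u_-)\quad\text{for }u_+<u<u_-,\qquad c_+<0<c_- .
\]
Fix a strictly decreasing solution $U$ of $DU'=F(U)-F(u_-)-\gamma(U-u_-)$ with limits $u_\pm$ at $\pm\infty$. The function $U-u_\pm$ and its derivatives decay exponentially at $\pm\infty$. We write
\[
\cR u=u_t+F(u)_x-Du_{xx},\qquad U^0=U(x-\gamma t),\qquad U^1=U(x-\gamma t-x_0),
\]
so that $\cR U^0=\cR U^1=0$. The perturbed law is $\cR u^\eps=\eps\Phi\dot B$ with $u^\eps(0)=U$, where $\dot B$ is space-time white noise and $\Phi$ has the kernel
\[
\Phi(x,x')=\sigma\phi_0\Big(\frac xL\Big)\frac1{l_c}\phi_1\Big(\frac{x-x'}{l_c}\Big).
\]

\begin{assumption}
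The functions $\phi_0,\phi_1$ are in $L^1\cap H^1$. The window $\phi_0$ is smooth, $0<\phi_0\le1$, and $\phi_0=1$ on $[-1,1]$. The transform $\hat\phi_1$ does not vanish, and $\hat\phi_1(0)=1$. The functions $1/\hat\phi_1$, $1/\phi_0$ and each derivative of $1/\phi_0$ grow at most polynomially.
\end{assumption}

This is the setting of \cite[Assumption 5.1]{GPY}. The smoothness of $F$ and the bounds on the derivatives of $1/\phi_0$ are not listed there, but are used in \cite[Appendix D.4]{GPY} to work in the Schwartz class.

The cost of a force $g$ is $\cI(g)=\inf\{\frac12\|h\|^2:\Phi h=g\}$. Here and below $\|\cdot\|$ is the $L^2$ norm in space and time. The rare event and its rate are
\begin{gather*}
A=\{u:\ u-U\in C([0,T],H^1(\RR)),\ u(0)=U,\ u(T)=U^1(T)\},\\
\cJ(A)=\inf_{u\in A}\cI(\cR u).
\end{gather*}
When $F'$ and $F''$ are bounded, \cite[Proposition 3.3 and Lemma 5.5]{GPY} give
\[
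\lim_{\delta\to0}\lim_{\eps\to0}\eps^2\log\mathbb P\big(\|u^\eps(T)-U^1(T)\|_{H^1}\le\delta\big)=-\cJ(A),
\]
where the inner limit may be the upper or the lower one. That proof uses only the continuity of the solution as a function of the stochastic convolution in $C([0,T],H^1)$. It extends to $F(u)=u^2/2$, since the usual energy estimates bound the solution on bounded sets and the flux can then be truncated. Our theorems concern $\cJ(A)$ and need no growth condition on $F$.

\section{Wave displacement for a general flux}
\label{sec:gen}

\subsection{The framework and results}

The data $F,D,U,\phi_0,\phi_1$ are fixed. The other parameters range over
\begin{equation}\label{eq:range}
T>0,\qquad x_0\ne0,\qquad 0<l_c\le1,\qquad L\ge1+|\gamma T+x_0| .
\end{equation}

\begin{theorem}\label{thm:order}
There is a constant $C$ such that, throughout the range \eqref{eq:range},
\[
\frac{C^{-1}x_0^2}{\sigma^2T\min\{L,1+|x_0|+T\}}\le\cJ(A)\le\frac{Cx_0^2}{\sigma^2T\min\{L,1+|x_0|+T\}} .
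\]
\end{theorem}

The next theorem gives the constants. It involves the triangle swept by the unperturbed characteristics that enter the shock before time $T$,
\[
\Omega=\{(t,x):\ 0<t<T,\ -c_-(T-t)<x-\gamma t<-c_+(T-t)\}.
\]
The symbol $\sim$ means that the ratio tends to one.

\begin{theorem}\label{thm:sharp}
Consider any sequence of parameters in the range \eqref{eq:range}.

{\rm(i)} If $|x_0|/(1+T)\to\infty$, then
\[
\cJ(A)\sim\frac{a^2|x_0|}{2\sigma^2T}.
\]

{\rm(ii)} If $x_0/T\to0$ and $\min\{L,T\}\to\infty$, then
\[
\cJ(A)\sim\frac{a^2x_0^2}{2\sigma^2\iint_\Omega\phi_0^2(x/L)\,dx\,dt}.
\]
In particular $\cJ(A)\sim a^2x_0^2/(\sigma^2(c_--c_+)T^2)$ when $\Omega\subset\{|x|\le L\}$.
\end{theorem}

\textbf{Remark.} In \cite{GPY} the window is $L=\gamma T+x_0+C_0$, with $\gamma T+x_0\ge0$ and $C_0\ge1$. For this choice Theorem \ref{thm:order} reads
\[
\cJ(A)=\Theta\Big(\frac{x_0^2}{T(\gamma T+x_0+C_0)}\Big)\quad\text{uniformly in }x_0,\ T,\ l_c.
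\]
This contains every case of \cite[Theorem 5.2 and Corollary 5.3]{GPY}. For $\gamma=0$ and $1\ll x_0\ll T$ the order is $x_0/T$, and not $x_0^2/T$ as suggested in the remark after that corollary.

\subsection{Three estimates}

In all proofs we take $\sigma=1$. We also take $x_0>0$, which is allowed by the reflection $(x,u)\mapsto(-x,-u)$. Put
\[
\chi=\phi_0^2(x/L),\qquad \rho=(1+x^2/L^2)^n,\qquad \|z\|_\rho=\int\rho|z|\,dx .
\]

\begin{lemma}\label{lem:cost}
There are integers $m,n\ge1$ such that $1/\chi\le C\rho$ and, for each $\delta>0$,
\[
\cI(g)\le\frac{1+\delta}2\iint\frac{g^2}{\chi}+C_\delta\iint\rho\Big(\frac{g^2}{L^2}+\sum_{j=1}^m|\partial_x^jg|^2\Big).
\]
\end{lemma}
\begin{proof} See Appendix \ref{pf:cost}. \end{proof}

The difference $z=u-\tilde u$ of two bounded paths solves $z_t+(\fb z)_x=Dz_{xx}+f$, with $\fb=\int_0^1F'(\tilde u+sz)ds$ and $f=\cR u-\cR\tilde u$. Kato's inequality gives $\partial_tz_++(\fb z_+)_x\le D(z_+)_{xx}+f_+$. Since $|\rho'|+|\rho''|\le C\rho/L$, we get the contraction estimates
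\begin{gather}
\int z_+(t_1)\,dx\le\int z_+(t_0)\,dx+\iint f_+,\label{eq:L1}\\
\|z(t_1)\|_\rho\le e^{C(1+\|\fb\|_\infty)(t_1-t_0)/L}\Big(\|z(t_0)\|_\rho+\int_{t_0}^{t_1}\|f\|_\rho\,dt\Big).\label{eq:L1w}
\end{gather}
The next lemma removes an $L^1$ error exactly, at a cost proportional to its size.

\begin{lemma}\label{lem:steer}
Let $V=U^1$ or $V=U(x/L)$, and let $2\le t_1-t_0\le KL$. Suppose that $u(t_0)-U\in H^1$ and $|u(t_0)|\le K$. Then $u(t_0)$ is joined to $V(t_1)$ by a path with $\cR u=\cR V+g$ and
\[
\cI(g)\le C_K\frac{\|u(t_0)-V(t_0)\|_\rho}{t_1-t_0}.
\]
\end{lemma}
\begin{proof} See Appendix \ref{pf:steer}. \end{proof}

The lower bounds start from the identity, valid for any positive function $f$,
\begin{equation}\label{eq:cake}
\frac12\iint\frac{g_+^2}{f}=\int_0^\infty\Big(\iint(g-kf)_+\Big)dk .
\end{equation}
We estimate the level $k$ by comparison with a path driven by approximately $kf$. Let $g^\lambda(t,x)$ be the average of $g(t,\cdot)$ over $[x-\lambda,x]$, and let $g^0=g$.

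\begin{lemma}\label{lem:comp}
Let $u\in A$ and $\cR u=g=\Phi h$. Let $\tilde u$ be smooth and bounded, with $\tilde u(0)=U$ and $\cR\tilde u=kf+r$. For every bounded interval $I$ and every $\lambda\ge0$,
\[
\iint(g^\lambda-kf)_+\ge\int_I(U^1-\tilde u)(T,x)\,dx-\iint|r|-2\sqrt{\lambda T}\,\|g\| .
\]
Moreover $\|g\|\le C\|h\|$. For each $\delta>0$ there is $\lambda$ such that $\iint(g^\lambda)^2/f\le(1+\delta)\|h\|^2$ whenever $f\ge\chi$ and $L\inf f$ is large enough.
\end{lemma}
\begin{proof} See Appendix \ref{pf:comp}. \end{proof}

\subsection{Proof of the lower bound in Theorem \ref{thm:order}}

Conservation of mass gives $\iint\Phi h=ax_0$. By the Cauchy--Schwarz inequality, as in \cite[Proposition 5.8]{GPY},
\begin{equation}\label{eq:mass}
\cJ(A)\ge\frac{a^2x_0^2}{2T\|\Phi^T1\|_{L^2}^2},\qquad
\|\Phi^T1\|_{L^2}^2=\frac L{2\pi}\int|\hat\phi_0(\xi)|^2|\hat\phi_1(l_c\xi/L)|^2d\xi\le CL .
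\end{equation}

For a bound independent of $L$, take $\tilde u=U^0+kt$ with $0\le k\le a/T$, and $f=1$. Then $r=(F'(U^0+kt)-F'(U^0))U^0_x$, so $\iint|r|\le CkT^2$. With $I=\gamma T+[-R,x_0+R]$, Lemma \ref{lem:comp} and the monotonicity of $U$ give
\begin{equation}\label{eq:level}
\iint(g^\lambda-k)_+\ge x_0\big(U(-R)-U(R)\big)-kT(x_0+2R+CT)-2\sqrt{\lambda T}\,\|g\| .
\end{equation}
Take $R=1$ and $\lambda=0$. The right side vanishes at some $k<a/T$. Integrating up to this value and using \eqref{eq:cake}, we find $\cJ(A)\ge cx_0^2/(T(1+x_0+T))$. Together with \eqref{eq:mass}, this is the lower bound.

If the upper bound failed, the ratio of its two sides would tend to infinity along a sequence of parameters. Along a subsequence, one of three cases would hold: $T$ is bounded; $T\to\infty$ and $\inf x_0/T>0$; or $T\to\infty$ and $x_0/T\to0$. It therefore suffices to treat these cases with constants that depend on the sequence. We do so in the next two subsections.

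\subsection{Proof of Theorems \ref{thm:order} and \ref{thm:sharp} for bounded times and fast displacements}

For bounded $T$ we use the interpolation $w=(1-t/T)U^0+(t/T)U^1$, a moving version of a test function in \cite{GPY}. We have $\cR w=(U^1-U^0)/T+r$, where
\[
r=(1-t/T)(F'(w)-F'(U^0))U^0_x+(t/T)(F'(w)-F'(U^1))U^1_x .
\]
For $j\ge0$, both $\partial_x^jr$ and $\partial_x^{j+1}(U^1-U^0)$ are bounded by
\begin{equation}\label{eq:r}
C_j\min\{1,x_0\}\big(e^{-c|x-\gamma t|}+e^{-c|x-\gamma t-x_0|}\big).
\end{equation}
Since $x_0+T\le CL$, Lemma \ref{lem:cost} gives $\cJ(A)\le C\min\{x_0,x_0^2\}/T$, as required.

Now let $T\to\infty$ and $x_0\ge cT$. If $L\ge T/4$, then $x_0\le CL$. Lemma \ref{lem:steer} on $[0,T]$ with $V=U^1$ gives $\cJ(A)\le Cx_0/T$, which suffices. If $L<T/4$, we steer to the wide profile $U(x/L)$ during $[0,2L]$, hold it until time $T-2L$, and then steer to $U^1$. Both errors to be removed have $\|\cdot\|_\rho\le CL$. The force $\cR[U(x/L)]$ costs at most $C/L$ per unit time, by Lemma \ref{lem:cost}. Hence $\cJ(A)\le C+CT/L\le Cx_0^2/(TL)$.

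We turn to Theorem \ref{thm:sharp}(i). The interval $\gamma t+[0,x_0]$ lies in $[-L,L]$, except for a part of length $O(T)=o(x_0)$. By Lemma \ref{lem:cost} and \eqref{eq:r},
\[
\cI\big((U^1-U^0)/T\big)\le(1+o(1))\frac{a^2x_0}{2T} .
\]
If $T$ is bounded, then $\cI(r)\le CT$ is negligible, and the upper bound follows. If $T\to\infty$, we apply the force $(U^1-U^0)/T'$ up to time $T'=(1-\delta)T$. The solution is bounded by the maximum principle. Comparing it with the interpolation on $[0,T']$ by \eqref{eq:L1w}, we get $\|u(T')-U^1(T')\|_\rho\le CT$. Lemma \ref{lem:steer} removes this error at cost $C/\delta=o(x_0/T)$. Letting $\delta\to0$ gives the upper bound.

For the lower bound, consider nearly optimal forces, so that $\sqrt T\|g\|=O(\sqrt{x_0})$. With $\lambda$ fixed and $R=\sqrt{x_0}$, the right side of \eqref{eq:level} is $x_0(a-kT-o(1))$, uniformly for $0\le k\le a/T$. Its integral is $(1-o(1))a^2x_0/(2T)$. We conclude by \eqref{eq:cake} and the last assertion of Lemma \ref{lem:comp}.

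\subsection{Proof of Theorems \ref{thm:order} and \ref{thm:sharp} for slow displacements}

Let $T\to\infty$ and $x_0/T\to0$. After passing to a subsequence there are two cases.
\begin{itemize}
\item If $L/T\to0$, set $\ell=L$ and $\nu=0$. Then \eqref{eq:range} forces $\gamma=0$ and $x_0\le\ell$.
\item If $T/L$ has a finite limit, set $\ell=T$ and $\nu=1$. Then $x_0/\ell\to0$.
\end{itemize}
We use the variables $(\bar t,\bar x)=(t/T,(x-\gamma t)/\ell)$. In them $\chi$ converges locally uniformly to a smooth function $\bar\chi>0$, and
\[
\iint_\Omega\chi\sim T\ell\iint_{\bar\Omega}\bar\chi,\qquad
\bar\Omega=\{0<\bar t<1,\ -c_-(1-\bar t)<\nu\bar x<-c_+(1-\bar t)\}.
\]

Our test paths are profiles with slowly varying end states, in the spirit of the matched expansions of \cite{GX}. For $\alpha=(\alpha_-,\alpha_+)$ near $(u_-,u_+)$, let $\cU(x;\alpha)$ be the profile with these end states and $\cU(0;\alpha)=U(0)$. Let $s(\alpha)$ be its speed. Given functions $W_\pm$ and a small $\beta\ge0$, define
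\begin{gather*}
\alpha_\pm(t,x)=u_\pm+\beta W_\pm(\bar t,\bar x),\qquad
\dot\xi=s(\alpha(t,\gamma t+\xi))-\gamma,\quad \xi(0)=0,\\
\tilde u(t,x)=\cU(x';\alpha(t,x)),\qquad x'=x-\gamma t-\xi(t).
\end{gather*}

\begin{lemma}\label{lem:mod}
Let $W_\pm$ be smooth on $[0,1]\times\RR$, with $\partial_{\bar x}W_\pm=0$ for $|\bar x|\ge R_0$. Then
\[
a\dot\xi=\beta(c_-W_--c_+W_+)(t/T,\xi/\ell)+O(\beta^2).
\]
For $\pm x'>0$ and $j\ge1$,
\begin{gather*}
\cR\tilde u=\frac\beta\ell\Big[\Big(\frac\ell T\partial_{\bar t}+c_\pm\partial_{\bar x}\Big)W_\pm+O(e^{-c|x'|})+O(\beta+\ell^{-1})1_{|\bar x|\le R_0}\Big],\\
|\partial_x^j\cR\tilde u|\le C_j\frac\beta\ell\big(e^{-c|x'|}+\ell^{-1}1_{|\bar x|\le R_0}\big).
\end{gather*}
\end{lemma}
\begin{proof} See Appendix \ref{pf:mod}. \end{proof}

For a function $f(\bar t,\bar x)$, extended by zero to $\bar t<0$, put
\begin{equation}\label{eq:W}
W_\pm(\bar t,\bar x)=\int_0^\infty f(\bar t-\nu r,\bar x-c_\pm r)\,dr,\qquad\text{so that}\quad(\nu\partial_{\bar t}+c_\pm\partial_{\bar x})W_\pm=f .
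\end{equation}
If $\nu=0$, then $c_-W_--c_+W_+=\int f(\bar t,\cdot)$ does not depend on $\bar x$. If $\nu=1$, a change of variables gives $\int_0^1(c_-W_--c_+W_+)(\bar t,0)\,d\bar t=\iint_{\bar\Omega}f$. For $0\le\beta\le Cx_0/T$ we have $|\xi|\le Cx_0$, so in both cases
\begin{equation}\label{eq:xi}
a\xi(T)=\beta T\Big(\iint_{\bar\Omega}f+o(1)\Big),
\end{equation}
uniformly in $\beta$.

\emph{Upper bounds.} Take a nonzero $f\ge0$ in $C_c^\infty(\bar\Omega)$. Multiply $W_\pm$ by a smooth cutoff equal to one for $\mp\bar x\le R$ and to zero for $\mp\bar x\ge2R$. If $\nu=0$, choose $R$ so large that $|\xi|/\ell\le R$. If $\nu=1$, choose $R$ so small that the lines in \eqref{eq:W} issued from $(1,\bar x)$ with $\mp\bar x\le2R$ miss the support of $f$. Again $|\xi|/\ell\le R$ eventually.

The new $W_\pm$ have compact support and vanish at $\bar t=0$ and $\bar t=1$. They are unchanged where $\pm x'\ge0$, so \eqref{eq:xi} still holds. By continuity there is $\beta\sim ax_0/(T\iint f)$ with $\xi(T)=x_0$, and then $\tilde u\in A$. Lemmas \ref{lem:cost} and \ref{lem:mod} give $\cJ(A)\le C\beta^2T/\ell\le Cx_0^2/(T\ell)$. This completes the proof of Theorem \ref{thm:order}. If $\ell\to\infty$, the same lemmas give
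\[
\cJ(A)\le(1+o(1))\frac{a^2x_0^2}{2T\ell}\,\frac{\iint f^2/\bar\chi}{(\iint f)^2}.
\]
Letting $f$ increase to $\bar\chi1_{\bar\Omega}$ proves the upper bound in Theorem \ref{thm:sharp}(ii).

\emph{Lower bound.} If $\nu=0$, it follows from \eqref{eq:mass}, since $\|\Phi^T1\|_{L^2}^2\sim L\|\phi_0\|_{L^2}^2$. Let $\nu=1$. Choose a smooth $f>\bar\chi$ on $[0,1]\times\RR$, equal to $2$ for large $|\bar x|$. Then $f\ge\chi$ eventually. Use \eqref{eq:W} without cutoff, with
\[
\beta=kT,\qquad 0\le k\le k_0=\frac{ax_0}{T^2\iint_{\bar\Omega}f}.
\]
Lemma \ref{lem:mod} gives $\cR\tilde u=kf+r$ with $\iint|r|\le C(\beta+\beta^2T)=o(x_0)$.

Let $I=\{|x-\gamma T|\le Cx_0+\sqrt T\}$ with $C$ large. We have $\tilde u(T)=U(x-\gamma T-\xi(T))+O(\beta)$ and $\beta|I|=o(x_0)$. Hence $\int_I(U^1-\tilde u)(T)=a(x_0-\xi(T))+o(x_0)$. For nearly optimal forces, Theorem \ref{thm:order} gives $\sqrt T\|g\|=o(x_0)$. By Lemma \ref{lem:comp} and \eqref{eq:xi},
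\[
\iint(g^\lambda-kf)_+\ge ax_0\big(1-k/k_0-o(1)\big).
\]
Integration in $k$ yields $\cJ(A)\ge(1-o(1))ax_0k_0/2$, as in case (i). Since $\iint_{\bar\Omega}f$ can be taken arbitrarily close to $\iint_{\bar\Omega}\bar\chi$, Theorem \ref{thm:sharp} is proved.

\section{Wave displacement proportional to time for Burgers' equation}
\label{sec:bur}

\subsection{The framework and result}

When $x_0$ is comparable to $T$, the force changes the characteristic speeds by an amount of order one, and the problem is fully nonlinear. Define a continuous function $G$ on $[0,\infty)$ by $G(0)=0$ and
\[
G\Big(\frac{e^{2-2s}}{6s}\Big)=\frac{3s+1}{36s^3}\quad(s\ge1),\qquad G(x)=\frac x2+\frac1{36}\quad\Big(x\ge\frac16\Big).
\]
Set
\begin{gather*}
M(v,d,\mu)=2\mu v-\frac{\mu^2}2(1+d)+\frac{\mu^3}{36}+(2-\mu)^3G\Big(\frac d{2-\mu}\Big),\\
\Psi(v)=\min_{d\ge0}\ \max_{0\le\mu\le2}M(v,d,\mu),
\end{gather*}
where the last term of $M$ is zero at $\mu=2$.

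\begin{theorem}\label{thm:bur}
Let $F(u)=u^2/2$. Let $T\to\infty$ and $2|x_0|/(aT)\to v\in(0,\infty)$, with $0<l_c\le1$ and $L\ge|x_0|+(|\gamma|+a)T$. Then
\[
\cJ(A)\to\frac{a^3}{8\sigma^2}\Psi(v).
\]
\end{theorem}

\begin{proposition}\label{prop:psi}
The function $\Psi$ is Lipschitz. For $v>0$, the min-max is attained at a pair $(d,\mu)$ with $0<\mu<2$ and $\partial_\mu M=0$. There is $v_c\in[11/24,2/3)$ such that
\[
\Psi(v)=\begin{cases}12\big[(1-2v/3)^{3/2}-1+v\big],&0\le v\le v_c,\\[2pt] 2v-4/9,&v\ge2/3,\end{cases}
\]
and $\Psi$ is not differentiable at $v_c$.
\end{proposition}
\begin{proof} See Appendix \ref{pf:psi}. \end{proof}

\textbf{Remark.} For $v\ge2/3$ the theorem says that $\sigma^2\cJ(A)=a^2|x_0|/(2T)-a^3/18+o(1)$. The corner marks a change of mechanism in the optimal path constructed below. For $v<v_c$ we have $d=0$, and the original shock is carried to the target. For $v>v_c$ it fades out at a distance $d>0$ from the target, and a new shock forms there by focusing.

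We rescale $(t,x,u)$ to $(t/T,\,2(x-\gamma t)/(aT),\,2(u-\gamma)/a)$. The time interval becomes $[0,1]$, the end states become $\pm1$, and the viscosity becomes $D_T=4D/(a^2T)$. The energy $\|g\|^2$ equals $a^3/8$ times its rescaled value. For $g\in L^2((0,1)\times\RR)$, let $H(t,x)=\int_0^xg(t,x')dx'$ and
\begin{equation}\label{eq:LO}
\varphi_g(y)=\min_{X\in H^1(0,1),\ X(1)=y}\Big\{-|X(0)|+\int_0^1\Big(\frac12\dot X^2+H(t,X)\Big)dt\Big\}.
\end{equation}
Since $|H(t,x)-H(t,x')|\le\|g(t)\|_{L^2}|x-x'|^{1/2}$, minimizers exist. Comparison with the constant path bounds their norm $\|\dot X\|_{L^2}$ in terms of $\|g\|$ alone. We call $g$ \emph{admissible for $v$} if $\varphi_g(y)+|y-v|$ does not depend on $y$.

\begin{lemma}\label{lem:inv}
Let $u_T$ solve the rescaled equation with force $g_T$, starting from the rescaled profile. If $g_T\to g$ weakly in $L^2$ along a sequence $T\to\infty$, then suitable primitives of $u_T(1,\cdot)$ converge pointwise to $\varphi_g$.
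\end{lemma}
\begin{proof} See Appendix \ref{pf:inv}. \end{proof}

\begin{proposition}\label{prop:inv}
Every $g$ admissible for $v>0$ satisfies $\frac12\|g\|^2\ge\Psi(v)$. Equality holds for an admissible $g$ supported in $-4/3\le x\le v+1$ with $|g|\le C(1-t)^{-1/2}$.
\end{proposition}
\begin{proof} See Sections \ref{sec:low} and \ref{sec:up}. \end{proof}

We first deduce Theorem \ref{thm:bur}. Nearly optimal controls $h_T$ are bounded in $L^2$ by Theorem \ref{thm:order}. By Lemma \ref{lem:inv}, any weak limit $g$ of the rescaled forces is admissible for $v$. After rescaling, $\Phi$ is the convolution with an approximate identity, followed by multiplication by equicontinuous functions bounded by one. Testing against $C_c^\infty$ functions gives $\|g\|\le\liminf\|h_T\|$ in the rescaled variables. This proves the lower bound.

For the upper bound, rescale with $T'=(1-\delta)T$ in place of $T$, and take the optimal $g$ for $v'=v/(1-\delta)$. Mollify it in $x$ on the scale $T^{-1/2}$, which is of order $\sqrt T$ in the original variables. The support lies where $\chi=1$. By Lemma \ref{lem:cost}, the cost is at most $a^3\Psi(v')/8+o(1)$.

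The solutions are uniformly bounded, since $\int\|g(t)\|_\infty dt<\infty$. By Lemma \ref{lem:inv}, their final values converge weakly to $-\operatorname{sgn}(x-v')$. Estimate \eqref{eq:L1}, applied to translates, gives compactness in $L^1_{\rm loc}$. Estimate \eqref{eq:L1w} for $u-U^0$, with $n+1$ in place of $n$, controls the tails. Hence $\|u(T')-U^1(T')\|_\rho=o(T)$ in the original variables. Lemma \ref{lem:steer} completes the path at cost $o(1)$, and we let $\delta\to0$.

\subsection{Proof of Proposition \ref{prop:inv}: the lower bound}
\label{sec:low}

Write $\tau=1-t$. Let $N(k)=\iint(g-k)_+$ for $k>0$, and $N(k)=\iint(k-g)_+$ for $k<0$. Then $\frac12\|g\|^2=\int_\RR N(k)\,dk$. For a path $Y$ define
\[
S_k(Y)=|Y(0)|-|Y(1)-v|-\int_0^1\Big(\frac12\dot Y^2+kY\Big)dt .
\]
Admissibility means that $\int H(t,Y)dt\ge S_0(Y)+\text{const}$ for every path, with equality for the minimizers in \eqref{eq:LO}. Let $X$ be a minimizer. Integrating $g-k$ between $X$ and $Y$ gives
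\begin{equation}\label{eq:key}
N(k)\ge S_k(Y)-S_k(X)\qquad\text{if }k>0,\ Y\ge X,\quad\text{or if }k<0,\ Y\le X .
\end{equation}

Let $\Sigma_\pm$ be the set of endpoints of minimizers with $\pm X(0)\ge0$. By the bound on $\|\dot X\|_{L^2}$, these sets are closed and $\Sigma_-$ contains all sufficiently negative points. They cover $\RR$. Put $y=\max(\Sigma_-\cap(-\infty,v])$ and $d=v-y$. There is a minimizer $X_L$ ending at $y$ with $X_L(0)\le0$. If $d>0$, then also $y\in\Sigma_+$, and there is a minimizer $X_R$ ending at $y$ with $X_R(0)\ge0$. We show that $\frac12\|g\|^2\ge M(v,d,\mu)$ for every $\mu\in[0,2]$.

\emph{Levels below $\mu$.} Take $X=X_L$ and write $w=\dot X_L$. For $k<0$ choose $Y(0)=X(0)$ and $\dot Y=\min\{w,1-k\tau\}$. Since $\int(Y-X)=\int\tau(\dot Y-w)$, completing the square in \eqref{eq:key} gives
\[
N(k)\ge\frac12\int_0^1(w-1+k\tau)_+^2dt .
\]
For $0<k<\mu$ choose $Y(1)=v$ and $\dot Y=\min\{w,kt-1\}$, so that $Y\ge X$. We use $|Y(0)|\ge Y(0)$, $X(0)=y-\int w$ and $\int(Y-X)=d+\int t(w-\dot Y)$. This gives
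\[
N(k)\ge2v-kd+\int_0^1\Big(\frac12(w+1-kt)_+^2-2w\Big)dt .
\]
Hence $\int_{-\infty}^\mu N\ge2\mu v-\mu^2d/2+\int_0^1\mathcal L(t,w)\,dt$, where
\[
\mathcal L(t,w)=\frac{(w-1)_+^3}{6\tau}+\frac12\int_0^\mu(w+1-kt)_+^2dk-2\mu w .
\]
This function is convex in $w$, and for $\omega\ge0$
\[
\mathcal L(t,1+\omega)=\frac{\omega^3}{6\tau}+\frac{\mu\omega^2}2-\frac{\mu^2t\omega}2-\mu^2t+\frac{\mu^3t^2}6 .
\]
Its minimum is at $\omega=\mu(\sqrt\tau-\tau)$, where the first three terms have integral $-\mu^3/36$. Therefore
\begin{equation}\label{eq:left}
\int_{-\infty}^\mu N(k)\,dk\ge2\mu v-\frac{\mu^2}2(1+d)+\frac{\mu^3}{36}.
\end{equation}

\emph{Levels above $\mu$.} Put $b=2-\mu$. It remains to prove that $\int_\mu^\infty N\ge b^3G(d/b)$, and we may assume $b,d>0$. Let $\Gamma$ be the path with $\dot\Gamma=\mu t-1$ and $\Gamma(1)=v$. Write $X_R=\Gamma+\zeta$, $Y=\Gamma+\eta$ and $k=\mu+\kappa$. If $Y(0)\ge0$, an integration by parts gives
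\[
S_k(Y)=C_k+\min\{b\eta(1),-\mu\eta(1)\}-\int_0^1\Big(\frac12\dot\eta^2+\kappa\eta\Big)dt ,
\]
with $C_k$ independent of $Y$. Define
\[
\psi(t,x)=\min_{-\mu\le p\le b}\Big\{(p-\kappa\tau)x+\frac12\int_0^\tau(p-\kappa r)^2dr\Big\}.
\]
For $t<1$ this is a $C^1$ solution of $\psi_t+\psi_x^2/2=\kappa x$, with gradient
\[
\pi_\kappa(t,x):=\psi_x=\big[\kappa\tau/2-x/\tau\big]_{-\mu}^{\,b}-\kappa\tau ,
\]
where the bracket denotes projection onto $[-\mu,b]$. Differentiating $\psi(t,\eta)$, we obtain
\[
S_k(Y)=C_k+\psi(0,\eta(0))-\frac12\int_0^1\big(\dot\eta-\pi_\kappa(t,\eta)\big)^2dt .
\]
Let $\eta(0)$ maximize $\psi(0,\cdot)$ on $[\zeta(0),\infty)$, and solve
\begin{equation}\label{eq:eta}
\dot\eta=\pi_\kappa(t,\eta)+\big(\dot\zeta-\pi_\kappa(t,\zeta)\big)_+ .
\end{equation}
The field $\pi_\kappa$ is bounded and nonincreasing in $x$, with Lipschitz constant $1/\tau$. Hence $\eta\in H^1$, and $\eta\ge\zeta$ by comparison. Now \eqref{eq:key} gives
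\begin{equation}\label{eq:right}
N(k)\ge\int_{\zeta(0)}^\infty\pi_\kappa(0,x)_+dx+\frac12\int_0^1\big(\pi_\kappa(t,\zeta)-\dot\zeta\big)_+^2dt .
\end{equation}

Set $\theta=-\log\tau$, $z=-\zeta/\tau$ and $q=\kappa\tau$, and let a prime denote $d/d\theta$. Then
\[
\dot\zeta=z-z',\qquad d\kappa\,dt=dq\,d\theta,\qquad \pi_\kappa(t,\zeta)\ge z-\max\{q+z-b,\,q/2\},
\]
with equality when $z\ge0$. Define
\[
\Lambda(z,\omega)=\frac12\int_0^\infty\big(\omega-\max\{q+z-b,\,q/2\}\big)_+^2dq,\qquad P=\partial_\omega\Lambda .
\]
Integrating \eqref{eq:right} in $\kappa$ yields
\begin{equation}\label{eq:F}
\int_\mu^\infty N(k)\,dk\ge\mathcal F(z):=\int_{-\infty}^{z(0)}P(x,x)\,dx+\int_0^\infty\Lambda(z,z')\,d\theta .
\end{equation}
The condition $\zeta(1)=-d$ becomes $e^{-\theta}z\to d$ as $\theta\to\infty$.

This one-dimensional problem has an explicit solution. If $d<b/6$, define $s>1$ by $d/b=e^{2-2s}/(6s)$. Otherwise let $s=1$. Put $B=b/(2s)$ and $\tau_1=e^{2-2s}$. Then $d\ge B\tau_1/3$, with equality if $d\le b/6$. Define $z_*$ and $\zeta_*=-\tau z_*$ by
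\begin{equation}\label{eq:zstar}
\begin{array}{lll}
z_*=B(1+\theta),&\dot\zeta_*=B\theta,&\text{for }\tau>\tau_1,\\[3pt]
z_*=d/\tau+b-\frac43B\sqrt{\tau/\tau_1},\quad&\dot\zeta_*=b-2B\sqrt{\tau/\tau_1},\quad&\text{for }\tau\le\tau_1 .
\end{array}
\end{equation}

\begin{lemma}\label{lem:cal}
Among locally absolutely continuous $z$ with $e^{-\theta}z\to d$, the functional $\mathcal F$ is minimized by $z_*$, and $\mathcal F(z_*)=b^3G(d/b)$.
\end{lemma}
\begin{proof} See Appendix \ref{pf:cal}. \end{proof}

Adding \eqref{eq:left} and \eqref{eq:F} gives $\frac12\|g\|^2\ge\max_\mu M(v,d,\mu)\ge\Psi(v)$.

\subsection{Proof of Proposition \ref{prop:inv}: the optimal force}
\label{sec:up}

Take the pair $(d,\mu)$ of Proposition \ref{prop:psi}, and let $y=v-d$. Define two curves ending at $y$ by
\[
\dot X_L=1+\mu(\sqrt\tau-\tau),\qquad X_R=\Gamma+\zeta_*,
\]
where $\zeta_*=0$ if $d=0$. For $t<1$ we have $\dot X_R<1\le\dot X_L$, hence $X_L<X_R$.

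For $d>0$, \eqref{eq:zstar} gives $\frac12\int\dot\zeta_*^2=B^2(1-2s\tau_1/3)$. It follows that $\partial_b[b^3G(d/b)]=bd+\frac12\int\dot\zeta_*^2$. Indeed, both sides equal $B^2$ if $0<d\le b/6$, and $bd+b^2/12$ if $d\ge b/6$. Both vanish if $d=0$. Thus $\partial_\mu M=0$ reads
\begin{equation}\label{eq:bal}
2y-\mu+\frac{\mu^2}{12}-\frac12\int_0^1\dot\zeta_*^2\,dt=0 .
\end{equation}
In particular $y>0$, and $X_L(0)=y-1-\mu/6>-4/3$.

\emph{Two families of characteristics.} We have $\ddot X_L=\mu-j_L/2$ and $\ddot X_R=\mu+j_R/2$, where
\[
j_L=\frac\mu{\sqrt\tau},\qquad j_R=\frac{2B}\tau\quad(\tau>\tau_1),\qquad j_R=\frac{2B}{\sqrt{\tau\tau_1}}\quad(\tau\le\tau_1).
\]
From each point of each curve we issue two tangent parabolas forward in time. The inner one has acceleration $\mu$. The outer one has acceleration $\mu-j_L$ on $X_L$ and $\mu+j_R$ on $X_R$. If $d=0$, none are issued from $X_R$.

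The position at time $t$ of a parabola issued at time $t_0$ has $t_0$-derivative $\pm\frac12j(t-t_0)$ if it is inner, and $\pm\frac12(t-t_0)[j-\dot j(t-t_0)]$ if it is outer. Here $j$ is $j_L$ or $j_R$, evaluated at $t_0$. Since $0<\dot j\le j/\tau$, these derivatives do not vanish for $t_0<t<1$. So the parabolas issued from one curve do not cross before time one.

We complete the two families by parabolas starting at the points $(0,x)$.
\begin{itemize}
\item In the left family they have initial velocity $1$. Their acceleration is $0$ for $x<X_L(0)$ (outer) and $\mu$ for $x>X_L(0)$ (inner).
\item In the right family they have initial velocity $-1$. Their acceleration is $\mu$ for $x<X_R(0)$ (inner) and $[2(v+1-x)]_0^2$ for $x>X_R(0)$ (outer).
\end{itemize}
These do not cross before time one either, since the $x$-derivative of the position is at least $1-t^2$. They match the parabolas issued at $t_0=0$, because $j_L(0)=\mu$ and $2(v+1-X_R(0))=\mu+2z_*(0)$.

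Each family therefore covers $[0,1)\times\RR$. Its velocities define a bounded continuous function, $u^L$ or $u^R$. Its accelerations define a force, $g^L$ or $g^R$. The equation $u_t+uu_x=g$ holds off finitely many curves, and hence weakly. Let $g=g^L$ to the left of $X_R$, and $g=g^R$ to the right of $X_L$. Both equal $\mu$ between the curves. This force has the stated support and bound.

The outer parabolas have the following final data. Those of the left family end with velocity $1$ at points $\le y$. One issued from $X_R$ when $\tau>\tau_1$ ends at $v$ with velocity in $[-1,1]$. One issued when $\tau\le\tau_1$ ends with velocity $1$ at $y+B\tau^{3/2}\tau_1^{-1/2}/3\le v$. Those starting at $t=0$ to the right of $X_R$ end in one of three ways: at points $\le v$ with velocity $1$, at $v$ with velocity in $[-1,1]$, or at points $\ge v$ with velocity $-1$.

\emph{Admissibility.} Let $H^{L},H^R$ be the primitives in $x$ of $g^{L},g^R$ that equal $\mu x$ between the curves. Together they form a primitive $H$ of $g$. This normalization changes \eqref{eq:LO} only by a constant. Let $\varphi^{L},\varphi^R$ be the $C^1$ potentials with $\varphi_x=u$ and $\varphi_t+u^2/2=H$ for the respective families, and with $\varphi^L(0,x)=x$, $\varphi^R(0,x)=-x$. They extend continuously to $t=1$. Along any path, each of them satisfies
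\begin{equation}\label{eq:ver}
\frac d{dt}\varphi(t,Y)=\frac12\dot Y^2+H(t,Y)-\frac12\big(\dot Y-u(t,Y)\big)^2 .
\end{equation}
Integrating along $X_L$ and $X_R$ gives
\begin{align*}
\varphi^L(1,y)&=(\mu+1)y+\frac{\mu^2}{12}-\frac12\int_0^1(1+\mu t)^2dt,\\
\varphi^R(1,y)&=(\mu-1)y+\frac12\int_0^1\dot\zeta_*^2\,dt-\frac12\int_0^1(1-\mu t)^2dt .
\end{align*}
These values are equal by \eqref{eq:bal}. By \eqref{eq:ver}, $\varphi^L-\varphi^R$ is nondecreasing along $X_L$ and nonincreasing along $X_R$. Hence it is $\le0$ on $X_L$ and $\ge0$ on $X_R$. In particular $X_L(0)\le0\le X_R(0)$.

Let $\varphi$ be $\varphi^L$ to the left of $X_L$, $\min\{\varphi^L,\varphi^R\}$ between the curves, and $\varphi^R$ to the right of $X_R$. It is locally Lipschitz for $t<1$, and $\varphi(0,x)=-|x|$. By \eqref{eq:ver}, $\frac d{dt}\varphi(t,Y)\le\frac12\dot Y^2+H(t,Y)$ almost everywhere along any path. Equality holds along $X_L$, $X_R$ and the outer parabolas. Concatenations of these reach every endpoint, so they are minimizers and $\varphi(1,\cdot)=\varphi_g+\text{const}$. The final velocities listed above give $\varphi_x(1,x)=-\operatorname{sgn}(x-v)$. Thus $g$ is admissible, once we know that $g\in L^2$.

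\emph{The energy.} The force is nonincreasing in $x$ to the left of $X_L$ and to the right of $X_R$. Let $k\notin\{0,\mu,2\}$. Let $Y_k$ be the minimizer that ends along the outer parabola of acceleration $k$, after following $X_L$ or $X_R$ up to the point where this parabola is issued. For $k<0$, the set $\{g<k\}$ is the region between $Y_k$ and $X_L$. For $k>0$, the set $\{g>k\}$ is the region between $X_L$ and $Y_k$ if $k<\mu$, and between $X_R$ and $Y_k$ if $k>\mu$. If $d=0$, it is empty for $k>\mu$. So \eqref{eq:key} is an equality for $Y_k$.

We check that $Y_k$ is the path used in Section \ref{sec:low}. For $k<\mu$ this follows from the formula for $\dot X_L$, and $Y_k(0)>0$ when $0<k<\mu$. Moreover $\dot X_L$ minimizes $\mathcal L(t,\cdot)$. So \eqref{eq:left} is an equality.

For $k>\mu$, the final data show that the outer parabola of acceleration $k$ solves $\dot\eta=\pi_\kappa(t,\eta)$. By tangency, $\dot\zeta_*=\pi_{j_R(t)}(t,\zeta_*)$. Since $\pi_\kappa$ is strictly decreasing in $\kappa$, we have $\dot\zeta_*\ge\pi_\kappa(t,\zeta_*)$ exactly while $j_R(t)\le\kappa$. This is the time during which $Y_k$ follows $X_R$. Thus $\eta=Y_k-\Gamma$ solves \eqref{eq:eta}. Its starting point is the required one, because either $\pi_\kappa(0,\eta(0))=0$, or $\eta(0)=\zeta_*(0)$ and $\pi_\kappa(0,\eta(0))\le0$. As $z_*>0$, both \eqref{eq:right} and \eqref{eq:F} are equalities. By Lemma \ref{lem:cal}, $\frac12\|g\|^2=M(v,d,\mu)=\Psi(v)$. This proves Proposition \ref{prop:inv}.

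\section{Conclusion and open problems}
\label{sec:concl}

We have determined the order of the displacement rate for all displacements and times, and its exact asymptotics for fast and slow displacements. For Burgers' equation we have computed the function that connects the two regimes. We have not found this function for other fluxes, or for windows too narrow to contain the optimal force. In those cases only the order is known when $x_0$ is comparable to $T$. It would be interesting to know whether the corner of $\Psi$ persists for every strictly convex flux.

\appendix
\section{Proofs in Section \ref{sec:gen}}

\subsection{Proof of Lemma \ref{lem:cost}}\label{pf:cost}
We solve $\Phi h=g$ by dividing the Fourier transform of $g/\sqrt\chi$ by $\hat\phi_1(l_c\xi)$. Continuity at zero and polynomial growth give $|\hat\phi_1(l_c\xi)|^{-2}\le1+\delta+C_\delta\xi^{2m}$, for some $m$ and all $l_c\le1$. Hence
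\[
\|h\|^2\le(1+\delta)\|g/\sqrt\chi\|^2+C_\delta\|\partial_x^m(g/\sqrt\chi)\|^2 .
\]
Choose $n$ so that $|\partial_x^j\chi^{-1/2}|^2\le CL^{-2j}\rho$ for $0\le j\le m$, and apply Leibniz's rule.

\subsection{Proof of Lemma \ref{lem:steer}}\label{pf:steer}
Use the feedback $g=-\kappa(t)z$, where $z=u-V$. Take $\kappa=0$ for $t<t_0+1$ and $\kappa=2/(t_1-t)$ afterwards. Since $|\cR V|\le C/L$, the maximum principle gives $|u|\le C_K$. Put $\vartheta(t)=\exp(-\int_{t_0}^t\kappa)$ and $Z=z/\vartheta$. Then $Z_t+(\fb Z)_x=DZ_{xx}$, and \eqref{eq:L1w} gives $\|Z(t)\|_\rho\le C_K\|z(t_0)\|_\rho$.

For $t\le1$, the heat semigroup and its $x$-derivative have norms at most $C$ and $Ct^{-1/2}$. This holds on $L^\infty$ and on $L^1(\rho)$, uniformly in $L\ge1$. In Duhamel's formula for $z$, the feedback contributes only factors $\vartheta(t)/\vartheta(t')\le1$. Induction on $j$, with the singular Gronwall lemma on time intervals of length at most $1/2$, gives $\|\partial_x^jz\|_\infty\le C_{K,j}$ for $t\ge t_0+1/2$. So the derivatives of $\fb$ are bounded there. The same induction for the linear equation gives $\|\partial_x^jZ\|_\rho\le C_{K,j}\|z(t_0)\|_\rho$ for $t\ge t_0+1$. For such $t$,
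\[
\int\rho|\partial_x^jz|^2dx\le\vartheta\,\|\partial_x^jz\|_\infty\|\partial_x^jZ\|_\rho\le C_{K,j}\,\vartheta(t)\|z(t_0)\|_\rho .
\]
Thus $z\to0$ in $H^1$ as $t\to t_1$. Since $\int\kappa^2\vartheta\,dt=4/(t_1-t_0-1)$, Lemma \ref{lem:cost} gives the bound on the cost.

\subsection{Proof of Lemma \ref{lem:comp}}\label{pf:comp}
Let $u^\lambda$ solve $\cR u^\lambda=g^\lambda$ with $u^\lambda(0)=U$. For $\lambda>0$ it is bounded, by the maximum principle. We have $g-g^\lambda=Q_x$, where
\[
Q(t,x)=\int_0^\lambda(1-r/\lambda)g(t,x-r)\,dr,\qquad|Q|\le\sqrt\lambda\,\|g(t)\|_{L^2}.
\]
Let $Z$ solve $Z_t-DZ_{xx}=Q-F(u)+F(u^\lambda)$ with $Z(0)=0$. Then $Z_x=u-u^\lambda$, so $Z_t+\fb Z_x=DZ_{xx}+Q$. The maximum principle gives $|Z|\le\sqrt{\lambda T}\|g\|$, and therefore $|\int_I(u-u^\lambda)(T)|\le2\sqrt{\lambda T}\|g\|$. Now apply \eqref{eq:L1} to $u^\lambda-\tilde u$.

Young's inequality gives $\|g\|\le\|\phi_1\|_{L^1}\|h\|$. For $0\le r\le\lambda$ we have $|\sqrt\chi(x-r)-\sqrt\chi(x)|\le C\sqrt{\lambda/L}$. Hence $g^\lambda=\sqrt\chi\,h_1+h_2$ with $\|h_2\|\le C\sqrt{\lambda/L}\,\|h\|$. Here $h_1$ is obtained from $h$ by a Fourier multiplier of modulus at most $|\hat\phi_1(l_c\xi)|\min\{1,2/(\lambda|\xi|)\}$. The supremum of this quantity tends to one as $\lambda\to\infty$, uniformly in $l_c\le1$. The last assertion follows.

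\subsection{Proof of Lemma \ref{lem:mod}}\label{pf:mod}
Taken together, the Oleinik and Lax conditions are open, and the end states are hyperbolic rest points of the profile equation. So $\cU$ is smooth, and $\cU-\alpha_\pm$ decays exponentially at $\pm\infty$ with all its derivatives in $(x,\alpha)$, locally uniformly in $\alpha$. The Rankine--Hugoniot formula gives $\partial s/\partial\alpha_\pm=\mp c_\pm/a$ at $(u_-,u_+)$. This proves the formula for $\dot\xi$. By the profile equation,
\begin{align*}
\cR\tilde u={}&(s(\alpha)-\gamma-\dot\xi)\,\cU_x+\cU_\alpha\cdot(\alpha_t+F'(\tilde u)\alpha_x-D\alpha_{xx})\\
&-2D\,\cU_{x\alpha}\cdot\alpha_x-D\,\cU_{\alpha\alpha}(\alpha_x,\alpha_x).
\end{align*}
The coefficient of $\cU_x$ vanishes at $x'=0$, so it is $O(\beta|x'|/\ell)$. The functions $\cU_x$, $\cU_{x\alpha}$ and $\cU_{\alpha\alpha}$ are $O(e^{-c|x'|})$. For $\pm x'>0$, up to errors of this size, $\cU_\alpha$ selects the component $\pm$ and $F'(\tilde u)=F'(\alpha_\pm)=\gamma+c_\pm+O(\beta)$. This gives the expansion. Each further $x$-derivative either falls on an exponentially localized term, or produces a factor $O(\ell^{-1})$ supported in $|\bar x|\le R_0$.

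\section{Proofs in Section \ref{sec:bur}}

\subsection{Proof of Proposition \ref{prop:psi}}\label{pf:psi}
On $(0,1/6]$, the parametrization gives
\[
G'=\frac{e^{2s-2}}{2s^2},\qquad G''=-\frac{6(s-1)e^{4s-4}}{s(2s+1)} .
\]
So $G$ is concave and $C^2$ on $(0,\infty)$, with $G'\ge1/2$ and $G'(0+)=\infty$. The function $\Delta(x)=x/2+1/36-G(x)$ is nonnegative, nonincreasing and convex, and $\Delta''$ is nonincreasing. By Taylor's formula at $1/6$, the ratio $\Delta(x)/(1/6-x)^2$ is nonincreasing on $[0,1/6)$. It equals one at zero, so $\Delta(x)\le(1/6-x)_+^2$. With $b=2-\mu$,
\begin{equation}\label{eq:M}
M=2v-\frac49+(\mu-1)(2v-2d-1)-\frac{(\mu-1)^2}3-b^3\Delta(d/b).
\end{equation}
Since $\partial_b^2[b^3\Delta(d/b)]=6b\Delta-4d\Delta'+d^2\Delta''/b\ge0$, the function $M$ is strictly concave in $\mu$. Let $\mu(v,d)$ be its maximizer and $\mathcal M(v,d)$ its maximum. By uniqueness of the maximizer, $\partial_v\mathcal M=2\mu(v,d)$, so $\Psi$ is Lipschitz. Likewise, for $d>0$,
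\begin{equation}\label{eq:dM}
\partial_d\mathcal M=b^2G'(d/b)-\mu^2/2 .
\end{equation}
The minimum over $d$ exists, because $\mathcal M\ge M(v,d,0)\ge2d$.

Let $v\ge2/3$ and $r=(1/6-d)_+$. Taking $\mu=1+3r$ in \eqref{eq:M} gives $\mathcal M\ge2v-4/9+2r^2$. For $d=v-1/2$, the maximum equals $2v-4/9$ and is attained at $\mu=1$. This proves the assertions for $v\ge2/3$. It also shows that $d=0$ is not optimal there.

Let $0<v\le2/3$. For $d=0$ the maximizer is $\mu_0=6-\sqrt{36-24v}\in(0,8/5)$, and $\mathcal M(v,0)=12[(1-2v/3)^{3/2}-1+v]$. At an optimal $d>0$, the right side of \eqref{eq:dM} vanishes, which excludes $\mu=0$ and $\mu=2$. So the optimal $\mu$ is always an interior critical point. If $v\le11/24$, then $\mu_0\le1$. The bound $G(x)\ge x/2$ then gives $M(v,d,\mu_0)\ge M(v,0,\mu_0)$, so $d=0$ is optimal.

By concavity $G(x)\ge xG'(x)$, so $b^3G(d/b)$ increases with $b$. Hence $\partial_\mu M(v,d,\mu_0)<0$ and $\mu(v,d)<\mu_0$ for $d>0$. It follows that $\mathcal M(v,d)-\mathcal M(v,0)$ is strictly decreasing in $v\in(0,2/3]$. Thus $d=0$ is optimal exactly on an interval $[0,v_c]$, with $11/24\le v_c<2/3$.

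For $v_c<v\le2/3$, an optimal pair has $b\ge2/5$ and $G'(d/b)=\mu^2/(2b^2)\le8$. So $d$ is bounded away from zero. Letting $v\downarrow v_c$, we find an optimal $d_c>0$ at $v_c$. The upper right derivative of $\Psi$ at $v_c$ is at most $2\mu(v_c,d_c)$. This is less than the left derivative $2\mu_0$.

\subsection{Proof of Lemma \ref{lem:inv}}\label{pf:inv}
Let $H_T=\int_0^xg_T$. Let $\varphi$ be the primitive of $u_T$ that solves $\varphi_t+\varphi_x^2/2=D_T\varphi_{xx}+H_T$ with $\varphi(0,0)=0$. Its initial value is $1$-Lipschitz and converges uniformly to $-|x|$. For smooth compactly supported $g_T$, the stochastic control representation \cite{FS} reads
\[
\varphi(1,y)=\min_X\mathbb E\Big[\varphi(0,X(0)+Z(0))+\int_0^1\Big(\frac12\dot X^2+H_T(t,X+Z)\Big)dt\Big].
\]
Here $Z(t)$ is $\sqrt{2D_T}$ times a Brownian motion evaluated at $1-t$. The minimum is over random $H^1$ paths with $X(1)=y$ that are adapted to $Z$ in reversed time.

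Deleting $Z$ changes the expectation by at most $C(D_T^{1/2}+D_T^{1/4}\|g_T\|)$, uniformly in $X$. After this deletion the minimum is attained on deterministic paths. Hence
\[
|\varphi(1,y)-\varphi_{g_T}(y)|\le o(1)+CD_T^{1/4}\|g_T\| .
\]
By density this holds for every $g_T\in L^2$.

Finally, $\int H_T(t,X)dt$ is the scalar product of $g_T$ with the signed indicator of the region between $0$ and $X$. These indicators form a precompact set in $L^2$ when $X$ ranges over a bounded set of $H^1$. Weak convergence of $g_T$ therefore gives $\varphi_{g_T}(y)\to\varphi_g(y)$.

\subsection{Proof of Lemma \ref{lem:cal}}\label{pf:cal}
We use a field of extremals, in the manner of Weierstrass. Put $\bar z=b-z$ and $E(z,\omega)=\omega P-\Lambda$. Direct integration gives
\[
\begin{array}{llll}
\Lambda=\frac13\omega^3,&P=\omega^2,&E=\frac23\omega^3,&0\le\omega\le\bar z,\\[4pt]
\Lambda=\frac16(\omega+\bar z)^3-\omega\bar z_+^2,\ &P=\frac12(\omega+\bar z)^2-\bar z_+^2,\ &E=\frac16(\omega+\bar z)^2(2\omega-\bar z),\ &\omega\ge|\bar z| .
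\end{array}
\]
The path $z_*$ is $C^1$ and strictly increasing. Also $z_*'\le z_*$, with equality at $\theta=0$. For $\tau>\tau_1$ we have $z_*'=B\le\bar z_*$, and the first line applies. For $\tau\le\tau_1$ the second line applies, because $d\ge B\tau_1/3$. There
\[
z_*'+\bar z_*=2B\sqrt{\tau/\tau_1},\qquad 2z_*'-\bar z_*=3d/\tau .
\]
So $E(z_*,z_*')$ has the constant value $E_*=2B^2d/\tau_1$.

Define $\omega(x)$ by $\omega(z_*(\theta))=z_*'(\theta)$ for $x\ge z_*(0)$, and by $\omega(x)=x$ for $x<z_*(0)$. The function $E(x,x)$ equals $\frac23x_+^3$ for $x\le b/2$ and $b^2(3x-b)/6$ for $x\ge b/2$, so it is nondecreasing. Hence $E(x,\omega(x))\le E_*$ and $\omega(x)\le x$ for all $x$. Let $Q(z)=\int_{-\infty}^zP(x,\omega(x))\,dx$. Convexity of $\Lambda$ in its second variable gives
\[
P(x,x)\ge Q'(x),\qquad \Lambda(z,z')\ge Q'(z)z'-E_* .
\]
Thus $\mathcal F(z)$, with its $\theta$-integral stopped at $\theta_1$, is at least $Q(z(\theta_1))-E_*\theta_1$. Equality holds for $z_*$. For small $\tau$ we have $Q'(z_*)=2B^2\tau/\tau_1$, so $Q'(x)=O(1/x)$ as $x\to\infty$. Since $z/z_*\to1$, it follows that $Q(z(\theta_1))-Q(z_*(\theta_1))\to0$. This proves $\mathcal F(z)\ge\mathcal F(z_*)$.

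The part $\tau\le\tau_1$ contributes $8B^3/9-\int\bar z_+^2dz$ to $\mathcal F(z_*)$, the integral being over the corresponding values of $z_*$. If $d\le b/6$, this integral is $B^3/3$, and
\[
\mathcal F(z_*)=\frac{B^3}3+(2s-2)\frac{B^3}3+\frac{8B^3}9-\frac{B^3}3=b^3\,\frac{3s+1}{36s^3}.
\]
If $d>b/6$, then $B=b/2$ and $z_*(0)=d+b/3>b/2$. The terms in $\bar z_+^2$ from the two parts of $\mathcal F$ add up to $-b^3/24$, and
\[
\mathcal F(z_*)=\frac{b^3}{24}+\frac{b^2}2\Big(d-\frac b6\Big)+\frac{b^3}9-\frac{b^3}{24}=\frac{b^2d}2+\frac{b^3}{36}.
\]
In both cases $\mathcal F(z_*)=b^3G(d/b)$.

\end{document}
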